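# From the PPP Hamiltonian to the Holstein polaron: a controlled derivation with long-range Coulomb interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add one electron to a dimerized Pariser-Parr-Pople (PPP) ring and let all bond lengths relax classically. The monomers are weakly coupled, the correlation inside them is arbitrary, and the 1/r Coulomb tail is kept. We prove that an explicit one-particle functional gives the many-electron polaron binding energy, from small to large polarons, with a relative error bounded uniformly in the chain length. For large polarons, Holstein's energy and profile are asymptotically exact once their parameters are taken from the exact quasi-particle band.

## I. Introduction

A charge added to a conjugated polymer distorts the bonds around it and forms a polaron. This object is usually described by Holstein's model [1], which contains a single electron. The polymer itself is described by the PPP Hamiltonian, in which all the π electrons interact. It is natural to ask when the first description follows from the second, and with which parameters.

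For independent electrons, the weakly bound polaron of the continuum Su-Schrieffer-Heeger model reduces to Holstein's [2]. Pleutin and Fave [3] carried the reduction to the PPP chain. They truncated the Hilbert space to a few local configurations, left the medium around the charge unperturbed, and allowed one displacement per monomer. The errors of these steps were not controlled. Interacting chains have also been treated numerically [4], and polaron equations have been obtained from density-functional and Green's function approximations [5].

On the rigorous side, Lewin and Rougerie [6] derived Pekar's polaron from a mean-field crystal with fixed nuclei. Yarotsky [7] constructed quasi-particle bands for weak, finite-range, translation-invariant couplings. We know of no earlier derivation with error bounds of a polaron functional from interacting electrons on a relaxing lattice. We give one here for the PPP chain near its molecular crystal limit.

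Consider a ring of $N$ monomers, with $N\ge4$ even, and write $|n-m|$ for the distance along it. Monomer $n$ has atoms $(n,1)$ and $(n,2)$. The Hamiltonian is

$$H(u)=-\sum_n\big[(t_d+u^d_n)O^d_n+(t_s+u^s_n)O^s_n\big]+\frac12\sum_{ni,mj}V_{ni,mj}(\hat n_{ni}-1)(\hat n_{mj}-1).\tag{1}$$

Here $O^d_n=c^\dagger_{n1}c_{n2}+\text{h.c.}$ and $O^s_n=c^\dagger_{n2}c_{n+1,1}+\text{h.c.}$, summed over spin, and $t_d,t_s>0$. Stretching a bond $b$ by $y_b$ changes its hopping integral by $u_b=-\alpha y_b$. As in [3], the Coulomb terms do not depend on $u$.

Inside a monomer the potential takes the values $U$ (same atom) and $V$, with $U\ge V\ge0$. Between monomers we write $V_{ni,mj}=v(n-m)+w_{ij}(n-m)$, with $v$ even and $v(0)=0$. We assume, for $r\neq0$ and all real $q$,

$$|v(r)|\le\frac W{|r|},\qquad |v(r+1)-v(r)|,\ |w_{ij}(r)|\le\frac W{|r|^2},\qquad \sum_{n,m}v(n-m)q_nq_m\ge-W\sum_nq_n^2.\tag{2}$$

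The Ohno potential $e^2/\sqrt{r^2+r_1^2}$ satisfies (2). Indeed, put the monomer centres $\mathbf R_n$ on a regular polygon of side $r_0\ge r_1$, with the atoms within $r_0/4$ of their centre, and take $v(n-m)=e^2/|\mathbf R_n-\mathbf R_m|$. The pointwise bounds, with $W$ of order $e^2/r_0$, follow from $|\mathbf R_n-\mathbf R_m|\ge2r_0|n-m|/\pi$. The last bound is Onsager's: spread each charge on a sphere of radius $r_0/2$ and use the positivity of the electrostatic energy.

Let $E_M(u)$ be the lowest energy of (1) with $M$ electrons. With a spring constant $K$ and $\lambda=\alpha^2/K$, the total energy is

$$\mathcal E_M(u)=E_M(u)+\sum_b\Big(\bar O_bu_b+\frac{u_b^2}{2\lambda}\Big).\tag{3}$$

Here $\bar O_b$ is the mean of $O_b$ in the neutral ground state at $u=0$. This term fixes the rest lengths of the springs so that $u=0$ is an equilibrium of the neutral chain. The polaron binding energy is

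$$E_p=\mathcal E_{2N+1}(0)-\min_{u\in\mathbb R^{2N}}\mathcal E_{2N+1}(u).$$

We use the parameters

$$\Gamma=\sqrt{16t_d^2+(U-V)^2},\quad \nu=\frac{4t_d}{\Gamma},\quad \Delta=\min\Big\{t_d,\frac{\Gamma-U+V}2\Big\},\quad \varepsilon=\frac{t_s+W}{\Delta}.$$

The number $\nu\in(0,1]$ is the bond order of an isolated monomer, and $\Delta$ is a lower bound for its excitation energies. **Throughout, $\varepsilon\le\varepsilon_0$ and $\lambda\le\lambda_0\Delta$.** The small constants $\varepsilon_0,\lambda_0$, and all constants written $C$ or $O(\cdot)$, are absolute. In particular they do not depend on $N$ or on $U/t_d$.

In Section II we construct the ground state for an arbitrary small distortion. In Section III we reduce the doped chain exactly to a one-particle matrix and then relax the lattice. The results are Theorem 1, valid for every ratio $\lambda/t_s$, and Theorem 2, for large polarons.

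## II. The ground state

We take $\Delta$ as the unit of energy. Let $q_n=\hat n_{n1}+\hat n_{n2}-2$. Let $B=(c_1+c_2)/\sqrt2$ and $A=(c_1-c_2)/\sqrt2$ be the bonding and antibonding orbitals of a monomer, and put $\cos2\theta=\nu$. The monomer Hamiltonian

$$H_n=-t_dO_n^d+\tfrac14(U+V)q_n^2+\tfrac14(U-V)(\hat n_{n1}-\hat n_{n2})^2$$

has sixteen eigenstates, and we keep them all. Their energies are measured from the lowest one.

- The lowest is the singlet $|0\rangle=(\cos\theta\,B_\uparrow^\dagger B_\downarrow^\dagger-\sin\theta\,A_\uparrow^\dagger A_\downarrow^\dagger)|\text{vac}\rangle$.
- The other neutral states are a triplet at $(\Gamma-U+V)/2$ and singlets at $(\Gamma+U-V)/2$ and $\Gamma$.
- For $q=\pm1$ there are doublets at $\mu_0=(\Gamma+V)/2-t_d$ and at $\mu_0+2t_d$. The lower state with $q=1$ and spin up, called P as in [3], is proportional to $A^\dagger_\uparrow|0\rangle$.
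- For $q=\pm2$ there is one state, at $U+V+(\Gamma-U+V)/2$.

All excitation energies are at least 1.

A configuration $\sigma$ assigns an excited state to each monomer of a set, its support, of size $|\sigma|$. We write $q_n(\sigma)$ for its charges and $e(\sigma)$ for the sum of its excitation energies. Let $\Omega$ be the product of the states $|0\rangle$. Let $C_\sigma$ be the ordered product of the operators $|\sigma_n\rangle\langle0|$ over the support, each viewed as a polynomial in the fermions of its monomer. The vectors $|\sigma\rangle=C_\sigma\Omega$ form an orthonormal basis.

If $\sigma$ is neutral, $C_\sigma$ is even. It then commutes with every $C_{\sigma'}$ and with every operator on other monomers. We write $\|\cdot\|_1$ for the $\ell^1$ norm in this basis and for the associated operator norm. Then $\|C_\sigma\|_1\le1$, and $\|Y\|_1\le16\|Y\|$ for an operator $Y$ on at most two monomers.

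We shall need complex couplings, so we consider the wider class

$$H=\sum_nH_n+Q+\sum_YY,\qquad Q=\frac12\sum_{n,m}v(n,m)q_nq_m .$$

The kernel $v$ is complex symmetric with zero diagonal. Each $Y$ acts on one or two monomers and conserves $S_z$. It either conserves all $q_n$ or is a hop of one electron between neighbouring monomers. We call $H$ *$\eta$-admissible* if

- (A1) $\sup_n\sum_{Y\text{ acting on }n}\|Y\|_1\le\eta$;
- (A2) $\sup_n\sum_m|v(n,m+1)-v(n,m)|\le\eta$;
- (A3) $\operatorname{Re}\sum v(n,m)q_nq_m\ge-\eta\sum q_n^2$ for real $q$.

By (2), $H(u)$ is admissible with $\eta=C(\varepsilon+\|u\|_\infty)$, also for complex $u$. The terms $Y$ are the hops, the $w$ terms and the $-u^d_nO^d_n$. From now on $\eta$ is below a small absolute constant. Define

$$v(\sigma,\sigma')=\sum_{n,m}v(n,m)q_n(\sigma)q_m(\sigma'),\qquad E(\sigma)=e(\sigma)+\tfrac12v(\sigma,\sigma).$$

By (A3), $\operatorname{Re}E(\sigma)\ge e(\sigma)-2\eta|\sigma|$.

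We look for the ground state as $e^T\Omega$, with $T=\sum\tau_\sigma C_\sigma$ summed over non-empty configurations of zero charge and zero $S_z$. We write $\tilde X=e^{-T}Xe^T$. The fixed-point method is that of Kirkwood and Thomas [8], in the form of [7]. Those works require short-range couplings, and we handle the non-summable $Q$ by a different choice of norm.

Call a *probe* a function $p(\sigma)$ of one of two kinds:

- the indicator that a given monomer $x$ lies in the support of $\sigma$;
- $|\sum_n\phi(n)q_n(\sigma)|$, for a complex function $\phi$ with $\sum_n|\phi(n+1)-\phi(n)|\le1$.

Set $\|\tau\|=\sup_p\sum_\sigma|\sigma|\,p(\sigma)\,|\tau_\sigma|$. By (A2), each $v(n,\cdot)/\eta$ defines a probe. Since $|q_n|\le2$, every configuration $\sigma$ obeys

$$\sum_{\sigma'}|\tau_{\sigma'}|\,|v(\sigma,\sigma')|\le2\eta\,|\sigma|\,\|\tau\|.\tag{4}$$

**Lemma 1.** *There is a unique $\tau$ with $\|\tau\|\le1/2$ such that $\tilde H\Omega=E\Omega$ for some $E$. It is analytic in the couplings, and $\|\tau\|\le C\eta$.*

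*Proof.* We have $\tilde q_n=q_n+\sum\tau_\sigma q_n(\sigma)C_\sigma$. The eigenvalue equation therefore reads $\tau=\Theta(\tau)$, with

$$\Theta(\tau)_\sigma=-\frac1{E(\sigma)}\Big\langle\sigma\Big|\sum_Y\tilde Y+\frac12\sum_{\sigma',\sigma''}\tau_{\sigma'}\tau_{\sigma''}v(\sigma',\sigma'')C_{\sigma'}C_{\sigma''}\Big|\Omega\Big\rangle.$$

As $|E(\sigma)|\ge3|\sigma|/4$, it suffices to bound the $p$-weighted $\ell^1$ norm of the vector on the right. Probes are subadditive under the union of configurations. By (4), the double sum contributes at most $2\eta\|\tau\|^2$.

In $\tilde Y$, only the part $T_Y$ of $T$ that meets the support of $Y$ survives, and $\|T_Y\|_1\le2\|\tau\|$. For a probe of the first kind, let $p(Y)$ be the indicator that $Y$ acts on $x$. For the second kind, let $p(Y)=|\phi(n+1)-\phi(n)|$ if $Y$ is a hop between $n$ and $n+1$, and $p(Y)=0$ otherwise. In both cases $\sum_Yp(Y)\|Y\|_1\le\eta$.

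A product of $Y$ with operators $C_{\sigma_i}$, applied to $\Omega$, yields only configurations with $p\le p(Y)+\sum_ip(\sigma_i)$. Expanding $e^{-T_Y}Ye^{T_Y}$, we bound the first sum by

$$e^{4\|\tau\|}\sum_Y\|Y\|_1\Big(p(Y)+2\sum_{\sigma\text{ meeting }Y}p(\sigma)|\tau_\sigma|\Big)\le\eta\,e^{4\|\tau\|}(1+2\|\tau\|).$$

Hence $\|\Theta(\tau)\|\le C\eta$ on the unit ball. The map $\Theta$ is polynomial, so Cauchy's estimate makes it a contraction of the ball of radius $1/2$. Its iterates are analytic in the couplings and converge uniformly. ∎

In particular,

$$\|\tilde X-X\|_1\le C\eta\|X\|_1\tag{5}$$

for every operator $X$, even or odd, on at most two monomers.

Put $L=\tilde H-E$. Since $L\Omega=0$, we have $L|\sigma\rangle=e^{-T}[H,C_\sigma]e^T\Omega$ for every $\sigma$, charged or not. Thus $L=L_0+R$, where $L_0|\sigma\rangle=E(\sigma)|\sigma\rangle$ and

$$R|\sigma\rangle=\sum_{Y\text{ meeting }\sigma}[\tilde Y,C_\sigma]\Omega+\sum_{\sigma'}\tau_{\sigma'}v(\sigma,\sigma')C_\sigma C_{\sigma'}\Omega .\tag{6}$$

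By (4) and (5), $\|R|\sigma\rangle\|_1\le C\eta|\sigma|$.

We consider two sectors. The neutral one has lowest configuration $\Omega$, at $\zeta_0=0$. The doped one, with charge 1 and $S_z=1/2$, has as lowest configurations the $N$ states $|P_n\rangle$, at $\zeta_1=\mu_0$. Let $\Pi_0^0$ and $\Pi_1^0$ project on these configurations.

**Lemma 2.** *In sector $i=0,1$, the spectrum of $L$ with $\operatorname{Re}\zeta\le\zeta_i+1/8$ lies in the disc $|\zeta-\zeta_i|<1/8$. Its Riesz projection $\Pi_i$ is analytic in the couplings and has the rank of $\Pi_i^0$. In the norm $\|\cdot\|_1$,*

$$\Pi_i=\Pi_i^0+O(\eta),\qquad (L-\mu_0)\Pi_1=\Pi_1^0R\,\Pi_1^0+O(\eta^2).$$

*Proof.* Every configuration of the sector other than the lowest ones has $e(\sigma)\ge\zeta_i+|\sigma|/2$. In the doped sector this holds because some monomer has odd charge and costs at least $\mu_0$, while each of the others costs at least 1. A lone monomer outside P costs $\mu_0+2t_d$.

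For $\operatorname{Re}\zeta\le\zeta_i+1/8$ and $|\zeta-\zeta_i|\ge1/8$, it follows that $|\zeta-E(\sigma)|\ge\max(1,|\sigma|)/8$ for all $\sigma$ in the sector. Hence $\|(\zeta-L_0)^{-1}\|_1\le8$ and $\|R(\zeta-L_0)^{-1}\|_1\le C\eta$. The Neumann series of the resolvent converges, and we integrate it on the circle $|\zeta-\zeta_i|=1/8$. The rank is unchanged when $R$ is scaled continuously to zero. ∎

For Hermitian $H$, the normalized vector $\Psi\propto e^T\Omega$ is therefore the unique neutral ground state. Define the functional $\Lambda$ by $\Pi_0\psi=\Lambda(\psi)\Omega$. It differs from $\langle\Omega|$ by $O(\eta)$, and $\langle\Psi|X|\Psi\rangle=\Lambda(\tilde X\Omega)$ for every charge-conserving $X$.

We shall often use Cauchy's estimate in the following form. If a function is analytic and bounded by $C$ on a polydisc of radius $\rho$, the moduli of its first derivatives at the centre have sum at most $C/\rho$.

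Fix a small absolute $\rho_0$, so that all the above applies for $\|u\|_\infty<\rho_0$. There $\partial_bE_{2N}=-\Lambda(\tilde O_b\Omega)$ is bounded and analytic. So the Hessian of $E_{2N}$ has bounded absolute row sums for $\|u\|_\infty\le\rho_0/2$. Being symmetric, it is bounded on $\ell^2$, and for real $u$

$$\Big|E_{2N}(u)-E_{2N}(0)+\sum_b\bar O_bu_b\Big|\le C\|u\|_2^2,\qquad\|u\|_\infty\le\rho_0/2.\tag{7}$$

## III. Polaronic states

We first add an electron in a frozen geometry $u$. Let $a_n^\dagger=(-1)^nA^\dagger_{n\uparrow}$, and fix the phases by $a_n^\dagger\Omega=\cos\theta\,|P_n\rangle$. For any admissible $H$, define

$$G_{nm}=\Lambda(\tilde a_n\Pi_1\tilde a_m^\dagger\Omega),\qquad M_{nm}=\Lambda\big(\tilde a_n(L-\mu_0)\Pi_1\tilde a^\dagger_m\Omega\big),\qquad h=\mu_0+G^{-1/2}MG^{-1/2}.$$

**Proposition 3.** *For $\|u\|_\infty<\rho_0$, the matrix $h(u)$ is analytic and covariant under translations, and has the following properties.*

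*(a) For real $u$ it is real symmetric. Its eigenvalues are the $N$ lowest levels of $H(u)-E_{2N}(u)$ in the doped sector.*

*(b) $h=\mu_0+h^{(1)}+h^{(2)}$, where the only non-zero elements of $h^{(1)}$ are*

$$h^{(1)}_{nn}=(2\nu-1)u_n^d,\qquad h^{(1)}_{n,n+1}=h^{(1)}_{n+1,n}=-\tfrac14(1+\nu)(t_s+u^s_n),$$

*and $|h^{(2)}_{nm}|\le C(\varepsilon+\|u\|_\infty)^2e^{-|n-m|/2}$.*

*(c) $|h^{(2)}_{nm}(0)|\le C\varepsilon t_s\,e^{-|n-m|/2}$ for $n\ne m$.*

*(d) For $\beta=d,s$, let $\gamma^\beta_{ij}$ and $\gamma^{\beta,1}_{ij}$ be the derivatives of $h_{ij}$ and $h^{(1)}_{ij}$ with respect to $u_0^\beta$ at $u=0$. Then*

$$\sum_{i,j}|\gamma^\beta_{ij}-\gamma^{\beta,1}_{ij}|\le C\varepsilon,\qquad\sum_{i,j}(1+|i|+|j|)^{1/4}|\gamma^\beta_{ij}|\le C.$$

*Proof. Parts (a) and (b).* For admissible $H$, put $h^{(1)}_{nm}=\langle P_n|\sum_Y[Y,C_{P_m}]|\Omega\rangle$. Equations (4)–(6) and Lemma 2 give

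$$G_{nm}=\cos^2\theta\,\delta_{nm}+O(\eta),\qquad M_{nm}=\cos^2\theta\,h^{(1)}_{nm}+O(\eta^2).\tag{8}$$

Decay follows from a Combes–Thomas argument [9]. Conjugate $H$ by $S=\exp(z\sum_x|x-m|q_x)$, with $|\operatorname{Re}z|\le1$. Only the hops change, by a factor of modulus at most $e$.

For imaginary $z$, the operator $S$ is unitary and diagonal in the configurations. Uniqueness in Lemma 1 then shows that $T$ becomes $STS^{-1}$. So $G_{nm}$, $M_{nm}$ and $h^{(1)}_{nm}$ are multiplied by $e^{z|n-m|}$, and by analyticity this remains true at $z=1$. The errors in (8) thus carry an extra factor $e^{-|n-m|}$.

Now work in the Banach algebra with norm $\sup_n\sum_m|X_{nm}|e^{|n-m|/2}$. Since $\cos^2\theta\ge1/2$, the binomial series defines $G^{-1/2}$ there. We obtain $h=\mu_0+h^{(1)}+O(\eta^2)$ in this norm.

For $H(u)$, the $w$ terms do not contribute to $h^{(1)}$, because $\langle0|\hat n_i-1|0\rangle=0$. The remaining elements follow from

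$$\langle0|O^d|0\rangle=2\nu,\qquad\langle P|O^d|P\rangle=1,\qquad\langle0|A_\uparrow c^\dagger_{1\uparrow}|0\rangle=-\langle0|A_\uparrow c^\dagger_{2\uparrow}|0\rangle=\cos^2\theta/\sqrt2 .$$

For real $u$, let $\mathcal P=e^T\Pi_1e^{-T}$, the orthogonal projection on the band. Then $G$ is the Gram matrix of the real vectors $\mathcal Pa_n^\dagger\Psi$, and $M$ is the matrix of $H-E_{2N}-\mu_0$ between them. As $G$ is invertible, they form a basis of the band. This proves (a); the orthogonalization is the one used in [7]. Translation covariance is inherited from $H(u)$, since $N$ is even.

*Part (c).* Give all single bonds the same complex hopping, of modulus at most $2\varepsilon$. When it vanishes, every $q_n$ is conserved and $h$ is diagonal. Part (b) and the Schwarz lemma give (c).

*Part (d).* By translation covariance, $\gamma^\beta_{ij}=\partial h_{0,j-i}/\partial u^\beta_{-i}$. The first bound is Cauchy's estimate for $h^{(2)}_{0m}$ on the polydisc of radius $\varepsilon$. For the second bound we use complex decoupling parameters, a device from cluster expansions.

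Let $I_j=\{x:|x|<8^j\}$ for all $j\ge1$ with $8^j\le N/2$. The level $l(x)$ is the number of $I_j$ that do not contain $x$. Take $|z_j|\le2$. Multiply every coupling between monomers $x$ and $y$ by $Z(x,y)$, the product of the $z_j$ for which $I_j$ contains exactly one of $x,y$.

Level $l$ has at most $2\cdot8^{l+1}$ sites. Its distance to level $l-i$ is at least $\frac78\,8^l$ when $i\ge2$. Hence

$$|Z(x,y)|\le2^{|l(x)-l(y)|}\le C|x-y|^{1/3}\qquad(x\neq y).$$

The modified Hamiltonian is still $C(\varepsilon+\|u\|_\infty)$-admissible, for the following reasons.

- (A1) holds because $\sum r^{-5/3}$ converges.
- In (A2), the differences of $v$ give the same series. The jumps of $Z$ add $CW\sum_j(1+||x|-8^j|)^{-2/3}\le CW$.
- For (A3), we bound the kernel $v(Z-1)$ on $\ell^2$. It vanishes within a level. Between adjacent levels, $|v(x-y)|\le W/||x|-|y||$, so the block has norm at most $CW$ by Hilbert's inequality (the matrix $1/(i+i'+1)$, $i,i'\ge0$, has norm $\pi$). Between levels $i\ge2$ apart, the Hilbert–Schmidt norm is at most $CW2^i8^{-i/2}$, which is summable in $i$.

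If $z_j=0$, the iteration of Lemma 1 gives $T=T_{\rm in}+T_{\rm out}$. The two parts involve only the monomers and couplings inside and outside $I_j$ respectively. On configurations inside $I_j$, the operator $L$ involves only the inside couplings. Moreover, $G$ and $M$ are block diagonal, since the charge in $I_j$ is conserved. Thus $h_{0m}$ does not depend on the couplings outside $I_j$.

Consider the derivative of $h_{0m}$ at $u=0$, in a direction of unit sup norm supported outside $I_k$. It is analytic in $z_1,\dots,z_k$, is bounded by $Ce^{-|m|/2}$, and vanishes when any of these variables does. By the Schwarz lemma in each variable, its value at $z_j=1$ is at most $C2^{-k}e^{-|m|/2}$. Choosing the phases of the direction gives

$$\sum_{|x|>8^k}\big|\partial h_{0m}/\partial u^\beta_x\big|\le C\,2^{-k}e^{-|m|/2}.$$

For $k=0$ this bound, with the sum over all $x$, is Cauchy's estimate. Since $8^{1/4}<2$, (d) follows. ∎

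For the uniform lattice, $h(0)$ is a symmetric circulant matrix. Put $\mu=\sum_mh_{0m}(0)$ and $J_r=-h_{0r}(0)$. For real $\psi$ with $\|\psi\|_2=1$, define

$$\mathcal K(\psi)=\langle\psi,(h(0)-\mu)\psi\rangle=\frac12\sum_{r\ne0}J_r\|\psi_{\cdot+r}-\psi\|_2^2 .$$

Write $(\nabla\psi)_n=\psi_{n+1}-\psi_n$. Since $\|\psi_{\cdot+r}-\psi\|_2\le|r|\,\|\nabla\psi\|_2$, parts (b) and (c) give

$$\mathcal K(\psi)=J_0\|\nabla\psi\|_2^2\,(1+O(\varepsilon)),\qquad J_0:=\tfrac14(1+\nu)t_s.\tag{9}$$

By spin-rotation invariance, the doped sector contains a ground state with $2N+1$ electrons. So $\mu=E_{2N+1}(0)-E_{2N}(0)$. Above $\mu$, the band is

$$\omega(k)=\sum_{r\neq0}J_r(1-\cos kr)=Jk^2+O(Jk^4),\qquad J=\frac12\sum_{r\neq0}|r|^2J_r .$$

The exact deformation potentials are $F_\beta=\partial\mu/\partial t_\beta=\sum_{i,j}\gamma^\beta_{ij}$. Proposition 3 gives

$$J=J_0(1+O(\varepsilon)),\qquad F_d=2\nu-1+O(\varepsilon),\qquad F_s=-\tfrac12(1+\nu)+O(\varepsilon).\tag{10}$$

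We now let the lattice relax. Define the force on the bonds, and the corresponding functional, by

$$f^\beta_n(\psi)=\sum_{i,j}\gamma^\beta_{ij}\psi_{n+i}\psi_{n+j},\qquad\Phi_\lambda(\psi)=\frac\lambda2\|f(\psi)\|_2^2-\mathcal K(\psi).$$

**Lemma 4.** *The point $u=0$ is the unique minimizer of $\mathcal E_{2N}$. There are $\lambda_\pm=\lambda(1+O(\lambda))$ such that*

$$\max\Phi_{\lambda_-}\le E_p\le\max\Phi_{\lambda_+}.$$

*If $u$ minimizes $\mathcal E_{2N+1}$ and $\psi$ is a lowest eigenvector of $h(u)$, then*

$$E_p\le\Phi_{\lambda_+}(\psi)-\frac1{2\lambda_+}\|u+\lambda_+f(\psi)\|_2^2.\tag{11}$$

*Proof.* Since $\|O_b\|=2$, the function $E_M(u)+\sum\bar O_bu_b$ is Lipschitz in each $u_b$ with constant 4. So $\mathcal E_M$ has minimizers, and each of them obeys $\|u\|_\infty\le4\lambda\le\rho_0/2$. The first claim then follows from (7).

In the same region, $h(u)$ differs from its linearization by $O(\|u\|_\infty^2)$ in operator norm, by Cauchy's estimate. Using (7), part (a) and $\|u\|_\infty\le\|u\|_2$, we get

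$$\mathcal E_{2N+1}(u)-\mathcal E_{2N+1}(0)=\min_\psi\big[\mathcal K(\psi)+u\cdot f(\psi)\big]+\Big(\frac1{2\lambda}+O(1)\Big)\|u\|_2^2 .$$

The same formula holds without the minimum if $\psi$ is a lowest eigenvector of $h(u)$. Define $1/(2\lambda_\pm)=1/(2\lambda)\mp C$. Completing the square gives (11) and the upper bound. For the lower bound, take $u=-\lambda_-f(\psi)$ with $\psi$ a maximizer of $\Phi_{\lambda_-}$. This is allowed because $\|f\|_\infty\le C$. ∎

We restore $\Delta$ in the statements of the two main results.

**Theorem 1 (polarons of any size).** *Let $E_p^0$ be the maximum, over real normalized $\psi$, of*

$$\Phi^0(\psi)=\frac\lambda2\sum_n\Big[(2\nu-1)^2\psi_n^4+\frac{(1+\nu)^2}4\psi_n^2\psi_{n+1}^2\Big]-\frac{1+\nu}4\,t_s\sum_n(\psi_{n+1}-\psi_n)^2.\tag{12}$$

*Then, for every $N$ and every ratio $\lambda/t_s$,*

$$|E_p-E_p^0|\le C\Big(\varepsilon+\frac\lambda\Delta\Big)E^0_p .$$

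*Moreover $E_p^0\ge\lambda\xi/C$, where $\xi=\min\{1,\lambda/J_0+1/N\}$. In particular, the binding energy stays bounded away from zero as $N\to\infty$.*

*Proof.* The first sum in (12) is $\|f^1\|_2^2$, where $f^1$ is built from $\gamma^{\beta,1}$. By (d) and Hölder's inequality, $\|f-f^1\|_2\le C\varepsilon\|\psi\|_4^2$ and $\|f\|_2\le C\|\psi\|_4^2$. Together with (9),

$$|\Phi_{\lambda_\pm}-\Phi^0|\le C(\varepsilon+\lambda)\lambda\|\psi\|_4^4+C\varepsilon J_0\|\nabla\psi\|_2^2 .$$

All three maxima are non-negative, as the constant $\psi$ shows. Wherever one of the functionals is non-negative, $J_0\|\nabla\psi\|_2^2\le C\lambda\|\psi\|_4^4$. On the ring we also have

$$\|\psi\|_4^4\le\|\psi\|_\infty^2\le1/N+2\|\nabla\psi\|_2.\tag{13}$$

Combining these with $\|\psi\|_4\le1$ gives

$$\|\psi\|_4^4\le C\xi,\qquad J_0\|\nabla\psi\|_2^2\le C\lambda\xi.\tag{14}$$

The maxima therefore differ by at most $C(\varepsilon+\lambda)\lambda\xi$.

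It remains to bound $E_p^0$ from below. The constant function gives $E_p^0\ge\lambda/(8N)$. The tent $\psi_n\propto(\ell-|n|)_+$, with $2\le\ell\le N/2$, gives $E_p^0\ge\lambda/(C\ell)-CJ_0/\ell^2$. Take $\ell=\lceil2+C'J_0/\lambda\rceil$ with $C'$ large. If this exceeds $N/2$, then $\xi\le C/N$ and the constant function suffices. In both cases $E_p^0\ge\lambda\xi/C$, and Lemma 4 completes the proof. ∎

For a large polaron, the error of order $\varepsilon$ disappears when the exact band parameters are used.

**Theorem 2 (Holstein limit).** *Let*

$$g=\frac\lambda2(F_d^2+F_s^2),\qquad\kappa=\frac g{2J},$$

*and suppose $1/N\le\kappa\le1$. Then*

$$E_p=\frac{g^2}{12J}\Big[1+O\big(\kappa^{1/4}+(\kappa N)^{-1/2}\big)\Big].\tag{15}$$

*As $\kappa\to0$ and $\kappa N\to\infty$, every minimizer $u$ of $\mathcal E_{2N+1}$ satisfies, for some real $x_0$,*

$$\sum_{\beta=d,s}\sum_n\Big|u^\beta_n+\lambda F_\beta\frac\kappa2\operatorname{sech}^2(\kappa|n-x_0|)\Big|^2=o(\lambda^2\kappa).\tag{16}$$

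*The sum of the squares of the profile itself is of order $\lambda^2\kappa$.*

*Proof.* By (10), $g$ is comparable to $\lambda$, and $\lambda\le C\kappa$. By (13) and (14), every $\psi$ with $\Phi_{\lambda_\pm}(\psi)\ge0$ obeys

$$\|\nabla\psi\|_2\le C\kappa,\qquad\|\psi\|_\infty^2\le C\kappa.\tag{17}$$

For any $\psi$ satisfying (17),

$$\|\psi_{\cdot+i}-\psi\|_2\le\min(2,C|i|\kappa)\le C(|i|\kappa)^{1/4}.$$

The second bound in (d) then gives

$$\|f^\beta(\psi)-F_\beta\psi^2\|_2\le C\kappa^{3/4},\qquad\Phi_{\lambda_\pm}(\psi)=g\|\psi\|_4^4-\mathcal K(\psi)+O(g\kappa^{5/4}).\tag{18}$$

Note that $g^2/(12J)=g\kappa/6$.

*Lower bound.* Take $\psi_n\propto\operatorname{sech}(\kappa|n|)$, which satisfies (17). The expansion of $\omega(k)$ gives $\mathcal K\le J\|\nabla\psi\|_2^2+CJ\|\nabla^2\psi\|_2^2$, and $\|\nabla^2\psi\|_2^2\le C\kappa^3$. Comparing sums with integrals, we find $\|\psi\|_4^4=\kappa/3$ and $\mathcal K\le J\kappa^2/3$, up to relative errors $O(\kappa+e^{-\kappa N})$. Since $g\kappa/3-J\kappa^2/3=g\kappa/6$, this proves one half of (15).

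*Upper bound.* Let $\psi$ satisfy (17). Let $\varphi(x)$ be the trigonometric polynomial on the circle of length $N$ formed from the Fourier modes of $\psi$ with $|k|\le\kappa^{1/2}$. Then

$$\|\varphi\|_{L^2}\le1,\qquad\|\varphi'\|_{L^2}\le C\kappa,\qquad\|\varphi\|_\infty^2\le C\kappa,\qquad\|\psi-\varphi\|_{\ell^2}\le C\kappa^{1/2}.$$

Since $4\kappa^{1/2}<2\pi$, we have $\sum_n\varphi(n)^4=\int\varphi^4$. Using also $\omega\ge0$ for the discarded modes,

$$\|\psi\|_4^4=\int\varphi^4+O(\kappa^{3/2}),\qquad\mathcal K(\psi)\ge J\int\varphi'^2-CJ\kappa^3.$$

The function $\chi=(|\varphi|-N^{-1/2})_+$ vanishes somewhere on the circle. We cut the circle there and extend $\chi$ by zero to the line. Then $\|\chi\|_{L^2}\le1$, $\|\chi'\|_{L^2}\le\|\varphi'\|_{L^2}$ and $\int\varphi^4\le\int\chi^4+C(\kappa/N)^{1/2}$. Thus

$$\Phi_{\lambda_+}(\psi)\le g\int\chi^4-J\int\chi'^2+Cg\kappa\big(\kappa^{1/4}+(\kappa N)^{-1/2}\big).\tag{19}$$

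The sharp inequality $\int\chi^4\le3^{-1/2}\|\chi'\|_{L^2}\|\chi\|_{L^2}^3$ on the line [10] bounds the first two terms by $g^2/(12J)$. This proves (15).

*Profile.* Take $\psi$ as in (11). By (15) and (19), $\|u+\lambda_+f(\psi)\|_2=o(\lambda\kappa^{1/2})$. Also, the functions $\kappa^{-1/2}\chi(y/\kappa)$ form a non-negative maximizing sequence for $2\int\phi^4-\int\phi'^2$ under $\|\phi\|_{L^2}\le1$. Such sequences converge in $H^1(\mathbb R)$, after translation, to $2^{-1/2}\operatorname{sech}y$ [11]. In particular, the centre $x_0$ lies at a distance much larger than $1/\kappa$ from the cut.

Since $|\varphi^2-\chi^2|\le2N^{-1/2}|\varphi|$, the function

$$D(x)=\varphi(x)^2-\frac\kappa2\operatorname{sech}^2(\kappa|x-x_0|)$$

on the circle has $\|D\|_{L^2}=o(\kappa^{1/2})$. Its derivative obeys $\|D'\|_{L^2}\le C\kappa^{3/2}$. Hence

$$\sum_nD(n)^2\le\|D\|_{L^2}^2+2\|D\|_{L^2}\|D'\|_{L^2}=o(\kappa).$$

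Finally, $\|\psi^2-\varphi^2\|_{\ell^2}\le C\kappa$, and (18) gives (16). ∎

We can now compare with the approximate treatment of [3]. Equation (15) confirms the form of its binding energy, but the parameters differ in three ways.

First, the hopping is $(1+\nu)t_s/4$ at leading order, whereas [3] adopts $t_s/2$. Correlation therefore increases the effective mass, by a factor that approaches two.

Second, the double and single bonds relax independently. The single displacement per monomer used in [3] amounts to replacing $g$ by $\lambda(F_d-F_s)^2/4$. This omits $\lambda(F_d+F_s)^2/4$, where $F_d+F_s=-\frac32(1-\nu)+O(\varepsilon)$. The omitted term vanishes for independent electrons but not for correlated ones. Moreover, the leading term of $F_d$ changes sign at $U-V=4\sqrt3\,t_d$. Beyond this value the added electron shortens the double bonds instead of stretching them.

Third, the intersite term in (12) is as large as the on-site term. The effective model is thus of the mixed Holstein–Peierls type [12], and the two couplings merge only for a large polaron. To see the difference for $t_s\ll\lambda$, put $s=\sum\psi_n^4$. On a bipartite ring,

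$$\sum_n\psi_n^2\psi_{n+1}^2\le\min\{1/4,(1-s)/2\}.$$

The resulting bound on (12) is largest at $s=1$ or $s=1/2$. It is attained by a charge on one monomer or shared equally between two neighbours. Therefore

$$E_p^0=\frac\lambda2\max\Big\{(2\nu-1)^2,\ \frac{(2\nu-1)^2}2+\frac{(1+\nu)^2}{16}\Big\}+O(t_s).$$

The two-monomer state wins when $2\sqrt2\,|2\nu-1|<1+\nu$. A purely on-site Holstein coupling cannot produce this state in the limit of vanishing hopping.

## IV. Conclusion

For weakly coupled monomers, the passage from the PPP Hamiltonian to a one-particle polaron model can be made with controlled errors. No configuration is discarded, the 1/r interaction and the polarization cloud are included, and the minimum is taken over all bond lengths. The functional (12) gives the binding energy for polarons of any size. Holstein's formula becomes exact for large polarons, with the exact curvature and deformation potentials of the band.

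The results have limits. The nuclei are classical, and the dimerization is built into the σ skeleton rather than generated by a Peierls instability. We have not evaluated $\varepsilon_0$ and $\lambda_0$, and we do not claim that they cover the weak dimerization of polyacetylene. The relaxation argument, however, uses only (7) and the properties of $h(u)$ in Proposition 3. Establishing analogous bounds at weaker dimerization is the natural next step.

## References

[1] T. Holstein, Ann. Phys. (N.Y.) **8**, 325 (1959).

[2] D. K. Campbell, A. R. Bishop and K. Fesser, Phys. Rev. B **26**, 6862 (1982).

[3] S. Pleutin and J.-L. Fave, arXiv:cond-mat/9810230.

[4] M. Kuwabara, Y. Shimoi and S. Abe, arXiv:cond-mat/9803222; W. Barford, R. J. Bursill and M. Yu. Lavrentiev, arXiv:cond-mat/0103100.

[5] W. H. Sio, C. Verdi, S. Poncé and F. Giustino, arXiv:1906.08408; J. Lafuente-Bartolome *et al.*, arXiv:2208.06352.

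[6] M. Lewin and N. Rougerie, arXiv:1108.5931.

[7] D. A. Yarotsky, arXiv:math-ph/0411042.

[8] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); see also N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).

[9] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[10] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

[11] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[12] D. J. J. Marchand, P. C. E. Stamp and M. Berciu, arXiv:1609.03096.
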